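\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[capitalise, nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CAR}{M_{2^\infty}}
\newcommand{\Cr}{C^*_r(\mathbb{F}_2)}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{K-stability and tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that K-stability does not pass to minimal tensor products, even when both factors are K-stable. This answers a question of Seth. We construct a separable unital C*-algebra $A$ whose tensor product with every exact C*-algebra is K-stable, while no matrix algebra over $A\otimes A$ is $K_1$-injective or $K_1$-surjective. The same failure occurs when one of the two factors is pure and has stable rank one.
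\end{abstract}
\maketitle
\parindent 0pt
\parskip 5pt

The $K$-groups of a C*-algebra $A$ are the limits, as $n\to\infty$, of the homotopy groups of the unitary group of $M_n(A)$. Nonstable K-theory asks what happens for a fixed $n$. Rieffel \cite{rieffel} discovered that, for an irrational rotation algebra, the limit is already reached at $n=1$. Thomsen \cite{thomsen} developed the subject for arbitrary C*-algebras, and named this phenomenon \emph{$K$-stability}.

Many of the basic examples are tensor products in which one factor does all the work. The minimal tensor product $A\otimes B$ is $K$-stable for every C*-algebra $B$ if $A$ is a Cuntz algebra or a simple infinite dimensional AF-algebra \cite{thomsen}, if $A$ is the Jiang--Su algebra $\mathcal{Z}$ \cite{jiang,hua}, or if $A$ is a diagonal AH-algebra whose matrix sizes tend to infinity \cite{seth}. In the other direction, Seth and Vaidyanathan showed that $A\otimes B$ is $K$-stable for every $K$-stable $A$ if $B$ is commutative \cite[Lemma 2.1]{sv}. This was the first step towards their theorem on continuous $C(X)$-algebras with $K$-stable fibers.

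These results led Seth \cite[Introduction]{seth} to ask whether the $K$-stability of $A$ always forces that of $A\otimes B$. We show that it does not, even if $B=A$. Moreover, passing to matrices does not repair the failure.

\begin{mainthm}\label{thm:A}
There is a separable unital C*-algebra $A$ with the following properties.
\begin{enumerate}
\item $A\otimes C$ is $K$-stable for every exact C*-algebra $C$. In particular, $A$ is $K$-stable.
\item For every $k\geq 1$, the algebra $M_k(A\otimes A)$ is neither $K_1$-injective nor $K_1$-surjective. In particular, it is not $K$-stable.
\end{enumerate}
\end{mainthm}

Beyond the nuclear setting, the usual substitute for $\mathcal{Z}$-stability is \emph{pureness}, which means that the Cuntz semigroup is almost unperforated and almost divisible. Evington, Hua, Schafhauser, Seth, Tikuisis and White \cite{ehsstw} recently proved that simple unital pure C*-algebras whose quasitraces are traces are $K$-stable. One might hope that a pure tensor factor is as effective as $\mathcal{Z}$. Our second theorem rules this out. Here $\K$ denotes the compact operators and $\CAR$ the CAR algebra.

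\begin{mainthm}\label{thm:B}
There is a unital extension
\[
0\to \K\otimes\CAR\to P\to \Cr\to 0
\]
such that $P$ is $K$-stable, is pure, and has stable rank one, while for the algebra $A$ of \cref{thm:A} and every $k\geq 1$, the algebra $M_k(P\otimes A)$ is neither $K_1$-injective nor $K_1$-surjective.
\end{mainthm}

Both proofs rest on a Chern class obstruction, of the kind that Villadsen \cite{villadsen} and Toms \cite{toms} used to build simple C*-algebras that are not $K$-stable. The difficulty is to produce such an obstruction in a tensor product when it is absent from the factors. We start with a projection in a minimal tensor product whose image in $M_n\otimes M_n$, for infinitely many $n$, is the rank one projection onto the vector $\sum_a e_a\otimes e_a$. Projections like this come from a spectral gap. They are a familiar source of non-exactness \cite{wassermann,ht} and of its K-theoretic counterpart \cite{hls,ozawa}. The new step is to move this projection by matrix-valued functions in the second factor alone. Since the vector has full tensor rank, its translates sweep out a projective space whose dimension is any prescribed multiple of $n^2$. This is too large for the unitary group of $M_n\otimes M_n$.

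\section{Preliminaries}

\subsection{Nonstable $K$-theory}

Let $A$ be a C*-algebra, and let $A^+$ be obtained by adjoining a new unit. We write $U_n(A)$ and $GL_n(A)$ for the groups of unitary and of invertible elements of $M_n(A^+)$ that lie in $1+M_n(A)$. If $A$ is unital, we identify these with the usual unitary and general linear groups. The inclusion $U_n(A)\to GL_n(A)$ is a homotopy equivalence, and $U_n(A)$ is isomorphic to Thomsen's group of quasi-unitaries of $M_n(A)$.

The inclusions $u\mapsto u\oplus 1$ induce natural maps
\begin{equation}\label{eqn:kappa}
\pi_j(U_n(A))\to \varinjlim_m \pi_j(U_m(A))\cong K_{j+1}(A),\qquad j\geq 0,\ n\geq 1.
\end{equation}
For $j=1$ and $A$ unital, Bott periodicity identifies the limit with $K_0(A)$. The class of a projection $q$ then corresponds to the loop $z\mapsto zq+(1-q)$, $z\in\T$.

\begin{defn}
A C*-algebra $A$ is \emph{$K$-stable} if all the maps \eqref{eqn:kappa} are bijective. It is \emph{$K_1$-injective} (respectively, \emph{$K_1$-surjective}) if the map $\pi_0(U_1(A))\to K_1(A)$ is injective (respectively, surjective).
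\end{defn}

Clearly, $K$-stability is invariant under homotopy equivalence of C*-algebras. We need the following facts from \cite{thomsen}.

\begin{theorem}\label{thm:thomsen}
\leavevmode
\begin{enumerate}
\item If $J$ is a closed ideal of $A$, there is a natural exact sequence
\begin{multline*}
\cdots\to \pi_1(U_n(A))\to\pi_1(U_n(A/J))\\
\to\pi_0(U_n(J))\to\pi_0(U_n(A))\to\pi_0(U_n(A/J)).
\end{multline*}
\item Stable C*-algebras are $K$-stable.
\item $\CAR\otimes C$ is $K$-stable for every C*-algebra $C$.
\end{enumerate}
\end{theorem}

The next lemma is a case of the permanence of $K$-stability under extensions. We include a proof because the sequence above stops at $\pi_0$.

\begin{lem}\label{lem:extension}
If $J$ is a stable closed ideal of $A$, and $A/J$ is $K$-stable, then $A$ is $K$-stable.
\end{lem}
\begin{proof}
Fix $n$, and compare the sequence in \cref{thm:thomsen} with its limit over $n$. By the five lemma, the map \eqref{eqn:kappa} for $A$ is bijective for $j\geq 1$ and injective for $j=0$. It remains to prove that $\pi_0(GL_n(A))\to K_1(A)$ is onto. Its range contains the image of $K_1(J)$, so we may work modulo that image.

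Given a class in $K_1(A)$, choose $w\in GL_n(A/J)$ representing its image in $K_1(A/J)$. Since paths of invertibles lift, the class is represented by some $V\in GL_m(A)$, with $m\geq n$, that lifts $w\oplus 1_{m-n}$. Suppose that $m>n$. The last column $v$ of $V$ is congruent modulo $J$ to the last basis vector $e_m$. As $v^*v$ is invertible, $v$ is a left invertible column over $J^+$.

A stable C*-algebra has connected stable rank at most two \cite[Theorem 3.10]{sheu}. In particular, for $m\geq 2$ the invertible elements of $M_m(J^+)$ act transitively on such columns. So choose an invertible $g\in M_m(J^+)$ with $gv=e_m$. The scalar part $g_0$ of $g$ fixes $e_m$, so replacing $g$ by $g_0^{-1}g$, we may assume that $g\in GL_m(J)$. Then
\[
gV=\begin{pmatrix}V'&0\\ *&1\end{pmatrix},
\]
where $V'\in GL_{m-1}(A)$ lifts $w\oplus 1_{m-1-n}$, and $[V']=[g]+[V]$ in $K_1(A)$. Repeating this step, we reach $m=n$.
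\end{proof}

Our obstruction will appear in $\pi_1$. The following device moves it to $\pi_0$. Put
\[
W:=\{f\in C_0((0,1],\K): f(1)\in\C e_{11}\},\qquad T:=C(\T)\otimes W^+.
\]
The algebra $T$ is separable, unital and nuclear, and it has a character.

\begin{lem}\label{lem:shift}
Let $C$ be a unital C*-algebra, and suppose that $\pi_1(U_k(C))\to K_0(C)$ is not surjective. Then neither $M_k(C\otimes T)$ nor $M_k(C\otimes T\otimes T)$ is $K_1$-injective or $K_1$-surjective.
\end{lem}
\begin{proof}
Both properties pass to unital retracts, and $C(\T)$ and $W^+$ are unital retracts of $T$ and of $T\otimes T$. So it suffices to show that $M_k(C\otimes C(\T))$ is not $K_1$-surjective, and that $M_k(C\otimes W^+)$ is not $K_1$-injective.

We have $K_1(C\otimes C(\T))\cong K_1(C)\oplus K_0(C)$. For a map $w:\T\to U_k(C)$, the second component of $[w]$ is the image of the based loop $z\mapsto w(z)w(1)^*$. This gives the first claim.

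The group $U_k(C\otimes W)$ consists of the paths in $U_k(C\otimes\K)$ that begin at $1$ and end in the subgroup $U_k(C\otimes e_{11})$. Hence there is an exact sequence
\[
\pi_1(U_k(C))\to\pi_1(U_k(C\otimes\K))\to\pi_0(U_k(C\otimes W)),
\]
whose middle term is $K_0(C)$. So some $u\in U_k(C\otimes W)$ is not connected to $1$. It is not connected to $1$ in $U_k(C\otimes W^+)$ either, since that group is the semidirect product of $U_k(C\otimes W)$ and $U_k(C)$. On the other hand, $C\otimes W$ is the mapping cone of the corner inclusion $C\to C\otimes\K$, so $K_1(C\otimes W)=0$. Thus $[u]=0$.
\end{proof}

\subsection{Random unitaries}

Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, let
\[
\xi_n:=n^{-1/2}\sum_{a=1}^n e_a\otimes e_a,
\]
and let $p_n\in M_n\otimes M_n$ be the projection onto $\C\xi_n$. For pairs of unitaries $u=(u_1,u_2)$ in $M_n$ and $v=(v_1,v_2)$ in $M_m$, define
\[
\Delta(u,v):=\frac14\sum_{s=1}^2\big(u_s\otimes\overline{v_s}+(u_s\otimes\overline{v_s})^*\big)\in M_n\otimes M_m,
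\]
where the bar denotes entrywise complex conjugation. Note that $\Delta(u,u)\xi_n=\xi_n$, and that $\|\Delta(u,v)\|=\|\Delta(v,u)\|$. Let $\lambda_1,\lambda_2$ be the canonical generators of $\Cr$.

\begin{theorem}\label{thm:random}
For each $n$, let $v^{(n)}$ be a pair of independent Haar distributed unitaries in $M_n$.
\begin{enumerate}
\item \cite{collins_male} Almost surely, $\|f(v^{(n)})\|\to\|f(\lambda_1,\lambda_2)\|$ for every noncommutative $*$-polynomial $f$.
\item \cite{hastings,bordenave_collins} $\|\Delta(v^{(n)},v^{(n)})-p_n\|\to\sqrt3/2$ in probability.
\end{enumerate}
\end{theorem}

\begin{lem}\label{lem:expanders}
There are powers of two $n_1<n_2<\cdots$ and pairs of unitaries $u^{(i)}$ in $M_{n_i}$ such that
\begin{enumerate}
\item $\lambda_s\mapsto (u^{(i)}_s)_i$ defines an embedding $\Cr\to\prod_i M_{n_i}/\bigoplus_i M_{n_i}$;
\item $\|\Delta(u^{(i)},u^{(j)})-\delta_{ij}p_{n_i}\|\leq 9/10$ for all $i,j$.
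\end{enumerate}
\end{lem}
\begin{proof}
Choose a sequence of powers of two along which both convergences in \cref{thm:random} hold almost surely, and fix a sample for which they hold. Then (1) holds, and continues to hold for every subsequence. Since $\sqrt3/2<9/10$, we obtain (2) for $i=j$ after discarding finitely many terms.

Now fix a pair $v$ of unitaries in some $M_m$. The embedding in (1) remains isometric after tensoring with $M_m$. By Fell's absorption principle and Kesten's computation of the norm,
\[
\limsup_i\|\Delta(u^{(i)},v)\|=\frac14\Big\|\sum_{s=1}^2\big(\lambda_s\otimes\overline{v_s}+(\lambda_s\otimes\overline{v_s})^*\big)\Big\|=\frac14\Big\|\sum_{s=1}^2(\lambda_s+\lambda_s^*)\Big\|=\frac{\sqrt3}{2}.
\]
We may therefore choose a subsequence inductively so that (2) also holds for $i\neq j$.
\end{proof}

\subsection{Notational Conventions}

All tensor products are minimal. We use freely that they preserve inclusions, and that completely positive contractions may be tensored. A map and its matrix amplifications are denoted by the same symbol.

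A sequence of unital completely positive maps $\theta_i$ with a common domain is \emph{asymptotically multiplicative} if $\|\theta_i(ab)-\theta_i(a)\theta_i(b)\|\to0$ for all $a,b$. If $(\theta_i)$ and $(\theta_i')$ are two such sequences, then so is $(\theta_i\otimes\theta_i')$. Indeed, the maps are contractive, so it is enough to check this on elementary tensors.

Fix $n_i$ and $u^{(i)}$ as in \cref{lem:expanders}, and put
\[
Y:=\prod_{d\geq1}\CP^d,\qquad C_i:=C(Y,M_{n_i}),\qquad R:=\prod_i M_{n_i}\subset R_Y:=\prod_i C_i,
\]
where $M_{n_i}$ is regarded as the algebra of constant functions in $C_i$. Write $\pi_i:R_Y\to C_i$ for the coordinate maps, and
\[
\varphi:R_Y\to R_Y\big/\textstyle\bigoplus_i C_i
\]
for the quotient map. Since $\bigoplus_i\pi_i$ is faithful, the maps $\pi_i\otimes\pi_j$ are jointly faithful on $R_Y\otimes R_Y$. Let $u_s:=(u_s^{(i)})_i\in R$, and set
\[
G:=C^*(u_1,u_2)\subset R,\qquad \overline{G}:=C^*(\overline{u_1},\overline{u_2})\subset R.
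\]

Finally, for each $d$ choose a continuous section $\iota_d:\CP^d\to Y$ of the coordinate projection. For $i,k\geq1$ and $d=kn_i^2$, composition with $y\mapsto(\iota_d(y),\iota_d(y))$ defines a unital $*$-homomorphism
\[
\kappa_{i,k}:C_i\otimes C_i=C(Y\times Y,M_{n_i^2})\to C(\CP^{kn_i^2},M_{n_i^2}).
\]

\section{Main Results}

We begin with the obstruction.

\begin{lem}\label{lem:obstruction}
Let $C$ be a unital C*-algebra, let $q\in M_N(C)$ be a projection, and let $k\geq1$. Suppose that there are integers $r_i\geq1$ and an asymptotically multiplicative sequence of unital completely positive maps
\[
\theta_i:C\to C(\CP^{kr_i},M_{r_i})
\]
such that each $\theta_i(q)$ is a projection whose range is isomorphic to the tautological line bundle. Then $[q]$ is not in the image of $\pi_1(U_k(C))\to K_0(C)$.
\end{lem}
\begin{proof}
Suppose that it is. Then there are a loop $w:\T\to U_k(C)$, an integer $L\geq\max\{k,N\}$, and a homotopy $h:[0,1]\times\T\to U_L(C)$ from $w\oplus1_{L-k}$ to $z\mapsto zq+(1_L-q)$. The range of $h$ is compact, so $\theta_i(h)^*\theta_i(h)$ and $\theta_i(h)\theta_i(h)^*$ converge uniformly to $1$. Fix $i$ so large that $\theta_i(h)$ takes invertible values, and put $d:=kr_i$. Then the two maps
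\[
\theta_i(w)\oplus 1\qquad\text{and}\qquad z\theta_i(q)+(1-\theta_i(q))
\]
from $\T\times\CP^d$ to $GL_{Lr_i}(\C)$ are homotopic. Used as clutching functions, they define isomorphic vector bundles over $S^2\times\CP^d$.

As $\theta_i(w)$ is a $d\times d$ matrix function, the first bundle is the sum of a bundle of rank $d$ and a trivial bundle. Its Chern class $c_{d+1}$ is therefore zero.

The second bundle is $(\mathcal{H}\otimes\ell)\oplus\ell^\perp$. Here $\mathcal{H}$ is a Hopf bundle on $S^2$, the line bundle $\ell$ is the range of $\theta_i(q)$, and $\ell\oplus\ell^\perp$ is trivial. With $t:=c_1(\mathcal{H})$ and $x:=c_1(\ell)$, we have
\[
H^*(S^2\times\CP^d;\mathbb{Z})=\mathbb{Z}[t,x]/(t^2,x^{d+1}),
\]
and the total Chern class of the second bundle is
\[
(1+t+x)(1+x)^{-1}=1+t\sum_{j=0}^d(-x)^j.
\]
Hence $c_{d+1}=(-1)^dtx^d\neq0$, a contradiction.
\end{proof}

We next construct a large family of contractions that are uniformly far from zero in the normalized Hilbert--Schmidt norm. The dimension count is standard; for its use in the theory of entanglement, see \cite{cmw}.

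\begin{lem}\label{lem:flat}
Let $n,k\geq1$, and put $N:=2k+1$ and $d:=kn^2$. There is a continuous map $b$ from the unit sphere of $\C^{d+1}$ to the space of $Nn\times n$ complex matrices such that, for all $w$ and all $z\in\T$,
\[
b(zw)=zb(w),\qquad \|b(w)\|\leq1,\qquad \operatorname{Tr}(b(w)^*b(w))\geq n/2.
\]
\end{lem}
\begin{proof}
Let $s:=\lceil n/2\rceil-1$, so that $s<n/2$. The $Nn\times n$ matrices of rank at most $s$ form a closed algebraic cone of codimension $(Nn-s)(n-s)$ \cite[Proposition 12.2]{harris}, and
\[
(Nn-s)(n-s)>\Big(N-\frac12\Big)\frac{n^2}{2}>kn^2=d.
\]
Hence a generic linear subspace of dimension $d+1$ meets this cone only at $0$. Identify such a subspace linearly with $\C^{d+1}$.

Every unit vector $w$ is now a matrix with at least $s+1\geq n/2$ non-zero singular values. By compactness, there is a $\delta>0$ such that every unit vector has at least $s+1$ singular values that are greater than or equal to $\delta$. Define
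\[
b(w):=w\,g(w^*w),\qquad\text{where } g(t):=\frac{1}{\max\{\delta,\sqrt t\}}.
\]
Then $b$ is continuous and $b(zw)=zb(w)$. All singular values of $b(w)$ are at most $1$, and at least $n/2$ of them are equal to $1$.
\end{proof}

The following proposition is the key step. The matrix size $N$ depends on $k$, but not on $i$.

\begin{prop}\label{prop:projection}
Let $k\geq1$ and $N:=2k+1$. There are a separable unital C*-subalgebra $S_k\subset R_Y$ and a projection $q_k\in M_N(G\otimes S_k)$ such that
\begin{enumerate}
\item for every $i$, the range of the projection $\kappa_{i,k}\big((\pi_i\otimes\pi_i)(q_k)\big)$ is isomorphic to the tautological line bundle over $\CP^{kn_i^2}$;
\item $(\varphi\otimes\id)(q_k)=0$ and $(\id\otimes\varphi)(q_k)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the element
\[
\Delta:=\frac14\sum_{s=1}^2\big(u_s\otimes\overline{u_s}+(u_s\otimes\overline{u_s})^*\big)\in G\otimes\overline{G}.
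\]
Its image under $\pi_i\otimes\pi_j$ is $\Delta(u^{(i)},u^{(j)})$. Since $\Delta(u^{(i)},u^{(i)})$ is self-adjoint and fixes $\xi_{n_i}$, \cref{lem:expanders} gives
\[
\|(\pi_i\otimes\pi_j)(\Delta^m)-\delta_{ij}p_{n_i}\|\leq(9/10)^m\qquad\text{for all } i,j,m\geq 1.
\]
Hence $\Delta^m$ converges to a projection $p\in G\otimes\overline{G}$ with $(\pi_i\otimes\pi_j)(p)=\delta_{ij}p_{n_i}$.

For each $i$, let $d_i:=kn_i^2$, and let $b_i$ be the map that \cref{lem:flat} provides for $n=n_i$. Define $\Phi_i:M_{n_i}\to C(Y,M_{Nn_i})=M_N(C_i)$ by
\[
\Phi_i(a)(y):=b_i(w)\,a\,b_i(w)^*,
\]
where $w$ is a unit vector representing the coordinate of $y$ in $\CP^{d_i}$. This does not depend on the choice of $w$. Each $\Phi_i$ is a completely positive contraction, and hence so is
\[
\Phi:=\prod_i\Phi_i:R\to M_N(R_Y).
\]
Let $S_k$ be the unital C*-algebra generated by the matrix entries of the elements of $\Phi(\overline{G})$. It is separable. Put
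\[
x:=(\id\otimes\Phi)(p)\in G\otimes M_N(S_k)=M_N(G\otimes S_k).
\]

This is a positive element, and $(\pi_i\otimes\pi_j)(x)=0$ for $i\neq j$. For $i=j$, we obtain the function on $Y$ whose value at $y$ is the rank one operator $\zeta_i(w)\zeta_i(w)^*$, where
\[
\zeta_i(w):=(1\otimes b_i(w))\xi_{n_i}\in\C^{n_i}\otimes\C^{Nn_i}.
\]
By \cref{lem:flat},
\[
\|\zeta_i(w)\|^2=\frac{1}{n_i}\operatorname{Tr}(b_i(w)^*b_i(w))\in[1/2,1].
\]
As the maps $\pi_i\otimes\pi_j$ are jointly faithful, the spectrum of $x$ is contained in $\{0\}\cup[1/2,1]$. Let $q_k\in M_N(G\otimes S_k)$ be the spectral projection of $x$ for $[1/2,1]$.

The range of $\kappa_{i,k}((\pi_i\otimes\pi_i)(q_k))$ over the point $[w]\in\CP^{d_i}$ is $\C\zeta_i(w)$. Since $\zeta_i(zw)=z\zeta_i(w)$ for $z\in\T$, the formula $\mu w\mapsto\mu\zeta_i(w)$, $\mu\in\C$, defines an isomorphism from the tautological bundle onto this range. This proves (1).

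For (2), note that $(\pi_i\otimes\pi_j)(q_k)=0$ whenever $i\neq j$. Fix $j$, and write $R_Y=C_j\oplus\prod_{i\neq j}C_i$. The maps $\pi_i\otimes\id$, $i\neq j$, are jointly faithful on $(\prod_{i\neq j}C_i)\otimes C_j$. Therefore, $(\id\otimes\pi_j)(q_k)$ lies in the summand $M_N(C_j\otimes C_j)$ of $M_N(R_Y\otimes C_j)$. As $\varphi$ vanishes on $C_j$, we get $(\varphi\otimes\pi_j)(q_k)=0$. The maps $\id\otimes\pi_j$ are jointly faithful on $\varphi(R_Y)\otimes R_Y$, so $(\varphi\otimes\id)(q_k)=0$. The other equality follows by exchanging the two factors.
\end{proof}

We now build a $K$-stable algebra that can carry these projections. Let $H:=\bigoplus_i\C^{n_i}$ and $J:=C(Y)\otimes\K(H)$. We regard $R_Y$ as the algebra of block diagonal multipliers of $J$, so that $R_Y\cap J=\bigoplus_iC_i$.

The $n_i$ are increasing powers of two. Hence the maps $M_{2^m}\to M_{n_i}$, $a\mapsto a\otimes1$, which are defined for all large $i$, combine to give a unital embedding of $\CAR$ in $\varphi(R)$. We identify $\CAR$ with its image. Choose a separable unital C*-subalgebra $S\subset R_Y$ that contains $G$ and every $S_k$, and such that $Q:=\varphi(S)$ contains $\CAR$. Put
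\[
D:=S+J\subset M(J).
\]
Then $\varphi|_S$ extends to a surjection $\varphi:D\to Q$ with kernel $J$.

Let $\rho_i:D\to C_i$ be the compression to the $i$-th diagonal block. It is unital and completely positive, it agrees with $\pi_i$ on $S$, and $\|\rho_i(a)\|\to0$ for $a\in J$. Hence $(\rho_i)$ is asymptotically multiplicative.

Finally, define the separable unital C*-algebra
\[
E:=\{(a,\gamma)\in D\oplus C([0,1],Q):\gamma(0)=\varphi(a),\ \gamma(1)\in\CAR\}.
\]
We write $\varepsilon:E\to D$ for the first coordinate map. There is also a completely positive contraction
\[
\sigma:D\to E,\qquad \sigma(a):=\big(a,\ t\mapsto(1-t)\varphi(a)\big),
\]
and $\varepsilon\circ\sigma=\id$.

\begin{lem}\label{lem:exact}
If $C$ is an exact C*-algebra, then $E\otimes C$ is $K$-stable.
\end{lem}
\begin{proof}
The second coordinate map takes $E$ onto
\[
E':=\{\gamma\in C([0,1],Q):\gamma(1)\in\CAR\},
\]
and its kernel is $J\oplus0$. Since $C$ is exact, the sequence
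\[
0\to J\otimes C\to E\otimes C\to E'\otimes C\to0
\]
is exact, and its ideal is stable.

Evaluation at $1$ is a homotopy equivalence $E'\to\CAR$. Its homotopy inverse is the inclusion of the constant functions, and the homotopy sends $\gamma$ to $t\mapsto\gamma(s+(1-s)t)$, for $s\in[0,1]$. Tensoring these $*$-homomorphisms with $\id_C$, we see that $E'\otimes C$ is homotopy equivalent to $\CAR\otimes C$. It is thus $K$-stable by \cref{thm:thomsen}, and \cref{lem:extension} applies.
\end{proof}

\begin{proof}[Proof of \cref{thm:A}]
Let $A:=E\otimes T$, where $T$ is the algebra in \cref{lem:shift}. If $C$ is exact, then so is $T\otimes C$. Hence $A\otimes C=E\otimes(T\otimes C)$ is $K$-stable by \cref{lem:exact}. This proves (1).

For (2), note that $A\otimes A\cong E\otimes E\otimes T\otimes T$. By \cref{lem:shift}, it suffices to show that
\[
\pi_1(U_k(E\otimes E))\to K_0(E\otimes E)
\]
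is not surjective for any $k\geq1$. Fix $k$, and let $q_k\in M_N(S\otimes S)\subset M_N(D\otimes D)$ be the projection given by \cref{prop:projection}. Put
\[
\widetilde q_k:=(\sigma\otimes\sigma)(q_k)\in M_N(E\otimes E).
\]
The algebra $E\otimes E$ is a subalgebra of the direct sum of
\[
D\otimes D,\quad C([0,1],Q\otimes D),\quad C([0,1],D\otimes Q),\quad\text{and}\quad C([0,1]^2,Q\otimes Q).
\]
The first component of $\widetilde q_k$ is $q_k$. The other three are scalar functions multiplied by $(\varphi\otimes\id)(q_k)$, $(\id\otimes\varphi)(q_k)$ and $(\varphi\otimes\varphi)(q_k)$ respectively. These vanish by part (2) of \cref{prop:projection}. Hence $\widetilde q_k$ is a projection.

Now consider the maps
\[
\theta_i:=\kappa_{i,k}\circ(\rho_i\varepsilon\otimes\rho_i\varepsilon):E\otimes E\to C(\CP^{kn_i^2},M_{n_i^2}).
\]
They are unital, completely positive and asymptotically multiplicative, and
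\[
\theta_i(\widetilde q_k)=\kappa_{i,k}\big((\pi_i\otimes\pi_i)(q_k)\big).
\]
By part (1) of \cref{prop:projection}, we may apply \cref{lem:obstruction} with $r_i=n_i^2$. Thus $[\widetilde q_k]$ is not in the image of $\pi_1(U_k(E\otimes E))$, as required.
\end{proof}

The algebra $P$ is a variant of the extension with which Haagerup and Thorbj{\o}rnsen \cite{ht} showed that $\operatorname{Ext}(\Cr)$ is not a group.

\begin{proof}[Proof of \cref{thm:B}]
Let $J':=\K(H)\otimes\CAR$. Regard $G\subset B(H)$ as an algebra of multipliers of $J'$ through $g\mapsto g\otimes1$, and put
\[
P:=G+J'\subset M(J').
\]
Since $G\cap J'=G\cap\bigoplus_iM_{n_i}$, part (1) of \cref{lem:expanders} gives $P/J'\cong\Cr$. We first check the three properties of $P$.

The simple monotracial algebra $\Cr$ has strict comparison \cite{agkp}, and hence is pure \cite{aptv}. It is exact, so its quasitraces are traces \cite{haagerup}. By \cite[Theorem C]{ehsstw}, which was quoted in the introduction, it is $K$-stable. Hence $P$ is $K$-stable by \cref{lem:extension}.

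An extension of a pure C*-algebra by a pure ideal is pure \cite{ptv}. The ideal $J'$ is $\mathcal{Z}$-stable and hence pure, so $P$ is pure.

Both $J'$ and $\Cr$ have stable rank one, the latter by \cite{dhr}. An extension of two such algebras has stable rank one if its index map vanishes \cite[Proposition 4]{lin_rordam}. This is the case here, because $K_1(\Cr)$ is generated by $[\lambda_1]$ and $[\lambda_2]$ \cite{pv}, and $\lambda_1,\lambda_2$ lift to the unitaries $u_1,u_2\in P$.

As $P\otimes A=P\otimes E\otimes T$, it remains by \cref{lem:shift} to show that $\pi_1(U_k(P\otimes E))\to K_0(P\otimes E)$ is not surjective for any $k\geq 1$. The projection $q_k$ lies in $M_N(G\otimes S)\subset M_N(P\otimes D)$. Since $(\id\otimes\varphi)(q_k)=0$, the element
\[
q_k':=(\id\otimes\sigma)(q_k)\in M_N(P\otimes E)
\]
has components $(q_k,0)$ in $M_N(P\otimes D)\oplus M_N(C([0,1],P\otimes Q))$. So it is a projection.

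Let $\rho_i':P\to M_{n_i}\subset C_i$ be the compression to $M_{n_i}\otimes\CAR$, followed by the slice map of the trace on $\CAR$. This unital completely positive map agrees with $\pi_i$ on $G$, and $\|\rho_i'(a)\|\to0$ for $a\in J'$. Hence $(\rho_i')$ is asymptotically multiplicative. The maps $\theta_i:=\kappa_{i,k}\circ(\rho_i'\otimes\rho_i\varepsilon)$ satisfy
\[
\theta_i(q_k')=\kappa_{i,k}\big((\pi_i\otimes\pi_i)(q_k)\big),
\]
so \cref{prop:projection} and \cref{lem:obstruction} complete the proof.
\end{proof}

\begin{rem}
If one does not insist that the algebras be separable or that the second factor be $K$-stable, there is a shorter example. For every $m$, the algebra $R/\bigoplus_iM_{n_i}$ is isomorphic to the $2^m\times2^m$ matrices over a C*-algebra of stable rank one. It is therefore $K$-stable by \cite[Theorem 4.13]{rieffel}. By \cref{lem:extension}, so is the algebra $R+\K(H)$ of compact perturbations of block diagonal operators on $H$. However, $(R+\K(H))\otimes R_Y$ is not $K$-stable. To see this, apply \cref{lem:obstruction} directly to $q_1$, using block compressions on the first factor and the maps $\pi_i$ on the second.
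\end{rem}

\begin{rem}
By part (1) of \cref{thm:A}, neither $A$ nor $P$ is exact. They are not simple either, although $P$ has only one non-trivial closed ideal. Our results do not decide Seth's question when one of the factors is exact, or when the $K$-stable factor is simple.
\end{rem}

\begin{thebibliography}{99}

\bibitem{agkp} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group C*-algebras}, Invent. Math. \textbf{242} (2025), 639--657.

\bibitem{aptv} R. Antoine, F. Perera, H. Thiel and E. Vilalta, \emph{Pure C*-algebras}, preprint, 2024.

\bibitem{bordenave_collins} C. Bordenave and B. Collins, \emph{Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations}, Invent. Math. \textbf{237} (2024), 221--273.

\bibitem{collins_male} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 147--163.

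\bibitem{cmw} T. Cubitt, A. Montanaro and A. Winter, \emph{On the dimension of subspaces with bounded Schmidt rank}, J. Math. Phys. \textbf{49} (2008), 022107.

\bibitem{dhr} K. Dykema, U. Haagerup and M. R{\o}rdam, \emph{The stable rank of some free product C*-algebras}, Duke Math. J. \textbf{90} (1997), 95--121.

\bibitem{ehsstw} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, \emph{Regular simple nuclear C*-algebras}, arXiv:2610.09390.

\bibitem{haagerup} U. Haagerup, \emph{Quasitraces on exact C*-algebras are traces}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{36} (2014), 67--92.

\bibitem{ht} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\operatorname{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. (2) \textbf{162} (2005), 711--775.

\bibitem{harris} J. Harris, \emph{Algebraic geometry: a first course}, Graduate Texts in Mathematics 133, Springer, 1992.

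\bibitem{hastings} M. B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A \textbf{76} (2007), 032315.

\bibitem{hls} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002), 330--354.

\bibitem{hua} S. Hua, \emph{K-stability of $\mathcal{Z}$-stable C*-algebras}, arXiv:2406.11084.

\bibitem{jiang} X. Jiang, \emph{Nonstable K-theory for $\mathcal{Z}$-stable C*-algebras}, arXiv:math/9707228.

\bibitem{lin_rordam} H. Lin and M. R{\o}rdam, \emph{Extensions of inductive limits of circle algebras}, J. London Math. Soc. (2) \textbf{51} (1995), 603--613.

\bibitem{ozawa} N. Ozawa, \emph{An application of expanders to $\mathbb{B}(\ell_2)\otimes\mathbb{B}(\ell_2)$}, J. Funct. Anal. \textbf{198} (2003), 499--510.

\bibitem{ptv} F. Perera, H. Thiel and E. Vilalta, \emph{Extensions of pure C*-algebras}, preprint, 2025.

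\bibitem{pv} M. Pimsner and D. Voiculescu, \emph{K-groups of reduced crossed products by free groups}, J. Operator Theory \textbf{8} (1982), 131--156.

\bibitem{rieffel} M. A. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory \textbf{17} (1987), 237--254.

\bibitem{seth} A. Seth, \emph{Tensorial permanence of K-stability for diagonal AH-algebras}, arXiv:2512.04780.

\bibitem{sv} A. Seth and P. Vaidyanathan, \emph{K-stability of continuous $C(X)$-algebras}, arXiv:1906.00033.

\bibitem{sheu} A. J.-L. Sheu, \emph{A cancellation theorem for modules over the group C*-algebras of certain nilpotent Lie groups}, Canad. J. Math. \textbf{39} (1987), 365--427.

\bibitem{thomsen} K. Thomsen, \emph{Nonstable K-theory for operator algebras}, K-Theory \textbf{4} (1991), 245--267.

\bibitem{toms} A. S. Toms, \emph{A simple C*-algebra which is not $K_1$-injective}, arXiv:2609.09535.

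\bibitem{villadsen} J. Villadsen, \emph{Comparison of projections and unitary elements in simple C*-algebras}, J. Reine Angew. Math. \textbf{549} (2002), 23--45.

\bibitem{wassermann} S. Wassermann, \emph{C*-algebras associated with groups with Kazhdan's property T}, Ann. of Math. (2) \textbf{134} (1991), 423--431.

\end{thebibliography}

\end{document}
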